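# Time-Domain Statistics of Returns in a Semi-Infinite Markovian Random Force

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian particle starts from the reflecting end of a half-line. It feels a quenched force which is an arbitrary finite-state Markov process in space, with values of both signs and a non-negative mean. We determine the long-time distribution, over the disorder, of the probability density $P(t)$ at the origin. A single formula holds with vanishing relative error, from the values of order one found in rare samples down to any value $e^{-o(t)}$. It yields the limit law of $\ln P(t)$ and the exact amplitude of every positive moment of $P(t)$. All these moments decay at the same rate. For the dichotomic Poisson force, every constant is obtained in closed form.

## 1 Introduction

Transport in a one-dimensional random force is governed by potential wells whose escape times are broadly distributed [1–3]. The return probability is especially sensitive to these wells. Its average and its typical value have entirely different orders of magnitude, so that a satisfactory description requires its whole distribution.

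Chvosta and Pottier [4] considered a half-line with a dichotomic Poisson force, a noise whose density of states had been computed in [5]. They found the exact law of the Laplace transform of $P(t)\equiv P(0,0;t)$ at one value of the Laplace variable. For a negative mean force $\mu$, this also gives the limit law of $P(t)$. For $\mu\ge0$, only the average could be carried over to the time domain, with the results $1/\ln t$ at $\mu=0$ and $t^{-\theta}$ for a trap-permeability parameter $0<\theta<1$. Any nonlinear function of $P(t)$ involves the joint law at several values of the Laplace variable.

For a Brownian potential with drift, the Riccati variable has been expanded in a continued fraction with independent gamma coefficients [6]. The closest time-domain results that we know of concern random walks on $\mathbb Z$ in an independent environment. Comets and Popov [7] obtained the limit law of $\ln P(t)/\ln t$ at zero bias. With a bias, Gantert and Peterson [8], building on [9], proved that $P(t)=\exp(-t^{\theta/(1+\theta)+o(1)})$ almost surely. They explained the exponent by a competition between the depth of a trap and its distance. Poisson statistics of traps underlie the limit laws for hitting times in [10,11]. The results of [7,8] concern typical samples and do not reach those which produce the moments.

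In Section 2 we bound $P(t)$ from both sides for a deterministic force. In Section 3 the force is made Markovian, the half-line is cut into independent cycles, and the main formula is proved. Section 4 derives its consequences and solves the dichotomic case. Section 5 concludes, and two auxiliary estimates are proved in the Appendix.

Our new result is as follows. Let $J(x)$ be a stationary irreducible Markov chain with finitely many states, generator $\mathsf K=(k_{ij})$ and invariant law $\pi$. Let the force be $\phi(x)=f_{J(x)}$, with
$$f_{\min}<0<f_{\max},\qquad \mu=\sum_j\pi_jf_j\ge0 .$$
Denote by $\chi(a)$ the Perron eigenvalue of $\mathsf K-a\,{\rm diag}(f_j)$, and by $\theta\ge0$ the largest zero of $\chi$. One has $\theta=0$ exactly when $\mu=0$. We construct a measure $\nu$ on $(0,|f_{\min}|]$ and put
$$\Lambda(p)=\int_{w>p}\ln^{\theta}(w/p)\,\nu(dw).\tag{1}$$
*Fix any $p_0<|f_{\min}|$ and any function $s_t=o(t)$. Then, as $t\to\infty$, uniformly for $e^{-s_t}\le p\le p_0$,*
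$$-\ln{\rm Prob}\{P(t)\le p\}=[1+o(1)]\,\Lambda(p)\times\begin{cases}t^{-\theta},&\mu>0,\\[1ex] 1\big/\ln\dfrac{t}{1+|\ln p|},&\mu=0 .\end{cases}\tag{2}$$
*The function $\Lambda$ is continuous and positive for $p<|f_{\min}|$. There is a constant $\omega>0$, equal to $1$ if $\mu=0$, such that*
$$\Lambda(p)\sim\frac{\omega}{1+\theta}\ln^{1+\theta}(1/p),\qquad p\to0 .\tag{3}$$

When the right-hand side of (2) is small, it is an asymptotic equivalent of ${\rm Prob}\{P(t)>p\}$. Thus one formula covers the rare large values, the typical values and the rare small values, for every $\theta\ge0$. For the force of [4], $\nu$ and $\omega$ are given by Eqs. (33) and (34).

## 2 Diffusion in a deterministic force

### 2.1 Single trap

Consider the equation $\partial_tP=\partial_x(\partial_xP-fP)$ on $x\ge0$, with zero current at the origin. The force is piecewise constant and $|f(x)|\le F$. Throughout the paper, $C$ and $c$ denote positive constants which may change from line to line. We introduce
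$$U(x)=-\int_0^xf,\quad m(x)=\int_0^xe^{-U},\quad \ell=\ln m,\quad Y=e^Um,\quad \mathcal T(x)=\int_0^xY .\tag{4}$$
The quantity $\mathcal T(x)$ is the mean first-passage time from $0$ to $x$. One has
$$Y'=1-fY,\qquad \ell'=1/Y .\tag{5}$$

Let $u_E$ solve $u''+fu'=-Eu$ with $u(0)=1$ and $u'(0)=0$. Put $v_E(x)=\int_0^xu_E\,dm$, so that $u_E'=-Ee^Uv_E$. The spectral theorem for one-dimensional diffusions [12] provides a measure $\rho$ on $[0,\infty)$ such that
$$P(t)=\int e^{-Et}\rho(dE),\qquad m(x)=\int v_E(x)^2\,\rho(dE).\tag{6}$$
The second relation is the Parseval identity for the indicator function of $[0,x]$.

We first recall some classical estimates. Suppose that $u_E>0$ on $[0,x]$. Sturm comparison gives $u_{E'}\ge u_E$ on this interval for $0\le E'\le E$, whence
$$\rho[0,E]\le m(x)/v_E(x)^2 .\tag{7}$$
As long as $u_E$ is positive, it decreases, and therefore $u_E\ge1-E\mathcal T$. Consequently
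$$\rho[0,E]\le\frac{1}{[1-E\mathcal T(x)]^2\,m(x)}\qquad\text{if }E\mathcal T(x)<1 .\tag{8}$$
The choice $x=c(1+E)^{-1/2}$ gives $\rho[0,E]\le C(1+E)^{1/2}$. Hence, with $C$ depending only on $F$,
$$P(t)\le C,\qquad \int_{E>E_0}e^{-Et}\rho(dE)\le Ce^{-E_0t}\qquad(E_0\le1\le t).\tag{9}$$

For a lower bound, take $0<x_1<x_2$ and make $x_2$ absorbing, which can only decrease $P(t)$. Use the trial function equal to $1$ on $[0,x_1]$ and proportional to $\int_x^{x_2}e^U$ on $[x_1,x_2]$. It shows that the lowest eigenvalue is at most $1/S(x_1,x_2)$, with $S$ defined below. The corresponding eigenfunction $u_E$ lies between $0$ and $1$, so its spectral weight is at least $1/m(x_2)$. Thus
$$P(t)\ge\frac{e^{-t/S(x_1,x_2)}}{m(x_2)},\qquad S(x_1,x_2)=m(x_1)\int_{x_1}^{x_2}e^U\le\mathcal T(x_2)-\mathcal T(x_1).\tag{10}$$

### 2.2 Succession of traps

The bound (8) adds up the trapping times, which is too crude when there are many traps. We therefore introduce $D=1-u_Em/v_E$. This function starts from $0$, is non-negative, and reaches $1$ at the first zero of $u_E$. Direct differentiation gives
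$$dD=-D(1-D)\,d\ell+E\,d\mathcal T,\qquad v_E(x)=m(x)\exp\Big(-\int_0^xD\,d\ell\Big).\tag{11}$$
So each trap pushes $D$ upwards, and $D$ relaxes as $\ell$ increases.

Take points $0=x_{-1}<x_0<\dots<x_N$ with $\ell(x_i)-\ell(x_{i-1})\ge1$, and put $\tau_i=\mathcal T(x_i)-\mathcal T(x_{i-1})$. We claim the following.

*For each $\epsilon\in(0,1/2)$ there are $\delta\in(0,1/2)$ and an integer $K$ with this property. If $E\tau_i\le1-\epsilon$ for all $i$, and if any two indices with $E\tau_i>\delta$ differ by more than $K$, then*
$$\rho[0,E]\le C_\epsilon\,e^{-\ell(x_N)+\epsilon N}.\tag{12}$$

Indeed, as long as $D\le1-\epsilon/2$, we have $dD\le-(\epsilon/2)D\,d\ell+E\,d\mathcal T$. On $[x_{i-1},x_i]$ this implies
$$D\le E\tau_i+\sum_{k<i}E\tau_k\,e^{-\epsilon(i-k-1)/2}\le(1-\epsilon)+\frac{1}{e^{\epsilon K/2}-1}+\frac{2\delta}{1-e^{-\epsilon/2}} .$$
The three terms account for the last interval with $E\tau_k>\delta$, the earlier such intervals, and all the others. Choose $\delta$ and $K$ so that the last two terms add up to less than $\epsilon/2$, and so that $\delta+1/K\le\epsilon^2/4$. By continuity, $D<1-\epsilon/2$ on all of $[0,x_N]$, and $u_E$ stays positive there.

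Integrating the differential inequality now gives
$$\frac\epsilon2\int_0^{x_N}D\,d\ell\le E\mathcal T(x_N)\le(N+1)(\delta+1/K)+1 .$$
Together with (7) and (11), this proves (12).

## 3 Markovian random force

### 3.1 Regeneration cycles

We now take $f=\phi$ and $F=\max_j|f_j|$. Disorder averages are written $\langle\cdots\rangle$. A subscript $j$ means that $J(0)=j$. The derivation of (3), and of (23) and (25) below, is valid for any law of $J(0)$.

The function $\chi$ is analytic and convex, tends to $+\infty$ in both directions, and satisfies $\chi(0)=0$ and $\chi'(0)=-\mu$. It is therefore negative on $(0,\theta)$ and positive outside $[0,\theta]$. If $h_a>0$ is the right Perron eigenvector, then $e^{aU(x)-\chi(a)x}h_a(J(x))$ is a martingale.

By (5), the pair $(Y,J)$ is a Markov process in the variable $x$. Its generator $\mathcal A=(1-f_jy)\partial_y+\mathsf K$ satisfies
$$\mathcal A(y^ah_a)=y^ah_a\,[\chi(a)+a/y].\tag{13}$$
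To start the process from $Y(0)=y_0$, one replaces $m$ by $y_0+m$ in $\ell$, $Y$ and $S$.

Let $y_*=2/f_{\max}$, and let $j_*$ be a state with force $f_{\max}$. Note that $Y\ge y_*/4$ for all $x\ge1/f_{\max}$, and for all $x$ if $y_0\ge y_*/4$. Define $T$ as the first point where
$$(Y,J)=(y_*,j_*)\quad\text{and}\quad\ell\ge\ell(0)+1 .$$
The Appendix shows that $T$ is finite, and that
$$\sup_{y_0,j}\Big\langle\exp\Big(c\int_0^T\min(1,Y^{-1/2})\,dx\Big)\Big\rangle<\infty,\qquad \langle e^{cT}\rangle<\infty\ \text{ if }\mu>0 .\tag{14}$$
The second bound is for a fixed starting point.

Starting from $y_0=0$ and repeating the definition of $T$, we get points $x_0<x_1<\cdots$. The cycles $[x_{i-1},x_i]$, $i\ge1$, are independent and identically distributed, and independent of the initial piece $[0,x_0]$. Put $\ell_i=\ell(x_i)$. The increments $\ell_i-\ell_{i-1}$ are at least $1$, and we call their mean $\bar L$. By (5) and (14), these increments have an exponential moment. So does $\ell_0$, which is also bounded below.

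The *trapping time* of a cycle is $\tau_i=\mathcal T(x_i)-\mathcal T(x_{i-1})$, and $\tau_0=\mathcal T(x_0)$. In order to use (10), we also define $\tau_i^{(r)}\le\tau_i$ as the supremum of $S(x,x')$ over the pairs $x<x'$ in the cycle with $\ell(x')\le\ell_{i-1}+r$. It depends on that cycle only.

### 3.2 Distribution of the trapping time

Let $G(y)=y^{-\theta}$ if $\mu>0$, and $G(y)=1/\ln y$ if $\mu=0$. We prove that there is $\gamma\in(0,\infty)$, equal to $\bar L$ if $\mu=0$, such that
$$\lim_{y\to\infty}\frac{{\rm Prob}\{\tau_1>y\}}{G(y)}=\lim_{r\to\infty}\liminf_{y\to\infty}\frac{{\rm Prob}\{\tau_1^{(r)}>y\}}{G(y)}=\gamma,\qquad {\rm Prob}\{\tau_0>y\}=O(G(y)).\tag{15}$$
The constant in (3) will be $\omega=\gamma/\bar L$.

#### 3.2.1 Positive mean force

Let $R_x=\int_x^\infty e^{U(x')-U(x)}dx'$. The Kesten–Goldie theorem, stated and applied in the Appendix, gives
$${\rm Prob}_j\{R_0>y\}\sim C_jy^{-\theta},\qquad 0<C_j<\infty .\tag{16}$$
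From $R_0=\int_0^xe^U+e^{U(x)}R_x$ we get $C_j=\langle e^{\theta U(x)}C_{J(x)}\rangle_j$.

Weighting the paths on $[0,x]$ by $C_{J(x)}e^{\theta U(x)}$ therefore defines a finite *tilted measure*, whose integrals we write $\langle\cdots\rangle_\sim$. Under it, the initial weights are multiplied by $C_j$ and the jump rates become $k_{ij}C_j/C_i$. Moreover $U(x)/x\to\chi'(\theta)>0$, so that $M=m(\infty)$ is finite.

The next estimate adapts an argument of Kesten, Kozlov and Spitzer [1]. Let $X$ be any stopping point with $\langle e^{cX}\rangle<\infty$ and $\langle Y(X)^\theta\rangle<\infty$. For an integer $n\ge1$, put $Z_n=\Delta_n=0$ if $X\le n$. Otherwise put
$$Z_n=Y(n)R_n,\qquad \Delta_n=\int_n^Xe^U[m-m(n)]\,dx+Y(X)R_X .\tag{17}$$

For $X>n$ and $0<\epsilon\le1$, let $x'$ be the smaller of $X$ and the point where $m=(1+\epsilon)m(n)$. We have
$$m(n)\int_n^Xe^U=Z_n-m(n)e^{U(X)}R_X ,$$
and $m(n)\le[m-m(n)]/\epsilon$ on $(x',X)$. Hence
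$$\mathcal T(X)\le c_n+Z_n+\Delta_n,\qquad S(n,x')\ge Z_n-\Delta_n/\epsilon ,\tag{18}$$
where $c_n$ is a deterministic bound on $\mathcal T(n)$.

Changing the order of integration, the first term of $\Delta_n$ is at most
$$\int_n^XR_x\,dx\le e^F\sum_{k\ge n}1_{\{X>k\}}R_k .$$
If this exceeds $y/2$, then $X>k$ and $R_k>y/(4e^Fk^2)$ for some $k\ge n$. The Markov property and (16) give, for all $y>0$,
$${\rm Prob}\{\Delta_n>y\}\le\eta_ny^{-\theta},\qquad \eta_n=C\sum_{k\ge n}k^{2\theta}\,{\rm Prob}\{X>k\}+C\langle Y(X)^\theta;X>n\rangle\xrightarrow[n\to\infty]{}0 .\tag{19}$$

Now take $X=T$. With $y_0=0$ and $n=1$, we obtain the bound on $\tau_0$ in (15). Starting instead from $(y_*,j_*)$, Eq. (16) gives
$$y^\theta\,{\rm Prob}\{Z_n>y\}\to\gamma_n=\langle m(n)^\theta;T>n\rangle_\sim .$$
In (18) choose $\epsilon=1$. Then $\ell(x')-\ell(0)$ is bounded by a constant depending only on $n$. For any $\delta\in(0,1)$ it follows that
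$$\frac{\gamma_n}{(1+\delta)^\theta}-\frac{\eta_n}{\delta^\theta}\le\lim_r\liminf_yy^\theta{\rm Prob}\{\tau_1^{(r)}>y\}\le\limsup_yy^\theta{\rm Prob}\{\tau_1>y\}\le\frac{\gamma_n}{(1-\delta)^\theta}+\frac{\eta_n}{\delta^\theta}.$$
Letting $n\to\infty$ and then $\delta\to0$, we see that $\gamma_n$ has a finite limit $\gamma$ and that (15) holds.

It remains to check that $\gamma>0$. With positive tilted measure, the chain moves to a state of negative force before $\ell$ has grown by $1$, stays there until $U$ is large, and keeps $U>0$ thereafter. Since $Y\ge y_*e^U$, one has $T=\infty$ on this event. Thus $\gamma>0$.

#### 3.2.2 Zero mean force

Since $\mu=0$, there is a vector $\psi$ with $(\mathsf K\psi)_j=f_j$. Then
$$U+\psi_J=\ln Y-\ell+\psi_J$$
is a martingale. For $b>y_0$, let $H_b$ be the first point where $Y=b$. It has a finite mean, because a stay of length $b$ in a state of negative force takes $Y$ above $b$.

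We stop the martingale at $\min(H_b,T)$ and use (14). For large $b$ this gives
$${\rm Prob}_{y_*,j_*}\{H_b<T\}\sim\frac{\bar L}{\ln b},\qquad {\rm Prob}_{y_0,j}\{H_b<T\}\le\frac{C(1+\ln_+y_0)}{\ln b}.\tag{20}$$
For $y_0<y_*/4$, the second bound follows by first advancing a distance $1/f_{\max}$. Next, $\mathcal A(yh_1)\ge cy$ by (13). Dynkin's formula yields
$$\langle\mathcal T(H_b)\rangle\le Cb .\tag{21}$$
Therefore
$${\rm Prob}\{\mathcal T(T)>y\}\le{\rm Prob}\{H_b<T\}+Cb/y .$$
The choice $b=y/\ln^2y$ proves the upper bounds in (15).

For the lower bound, the boundedness of the force implies
$$S(H_b-1,H_b)\ge cb\qquad\text{for large }b .\tag{22}$$
Let $x_r^*$ be the point where $\ell=\ell(0)+r$. By (20) and the Markov property,
$${\rm Prob}\{x_r^*<H_b<T\}\le\frac{C\,e(r)}{\ln b},\qquad e(r)=\langle1+\ln_+Y(x_r^*);\,x_r^*<T\rangle .$$
By (5) and (14),
$$\int_0^\infty e(r)\,dr=\Big\langle\int_0^T\frac{1+\ln_+Y}{Y}\,dx\Big\rangle<\infty .$$
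So $e(r)\to0$ along some sequence $r\to\infty$. On the event $H_b\le\min(x_r^*,T)$, Eq. (22) gives $\tau_1^{(r)}\ge cb$. Since $\tau_1^{(r)}$ increases with $r$, this completes the proof of (15).

### 3.3 Small values of the return probability

In this Subsection we show that, for all $\mu\ge0$,
$$-\ln{\rm Prob}\{P(t)\le e^{-s}\}\sim\frac{\omega}{1+\theta}\,\Xi,\qquad \Xi=s\,G(t/s),\qquad\text{whenever }s\to\infty,\ s/t\to0 .\tag{23}$$
The parameter $\Xi$ may tend to zero or to infinity, but always $\Xi=o(s)$.

Fix $\epsilon\le1/10$ with $1/\epsilon$ an integer. Constants may now depend on $\epsilon$, except those implied by $O(\epsilon)$. The Chernoff bound gives
$${\rm Prob}\{|\ell_{i-1}-i\bar L|>\epsilon s\}\le Ce^{-cs},\qquad 1\le i\le2s .\tag{24}$$

*Upper bound on the probability.* Choose $r$ so that the lower limit in (15) exceeds $\gamma-\epsilon$. Consider the independent events
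$$B_i=\Big\{\tau_i^{(r)}>\frac{t}{(1-2\epsilon)s-i\bar L}\Big\},\qquad 1\le i\le(1-3\epsilon)s/\bar L .$$
If $B_i$ occurs and $\ell_{i-1}\le i\bar L+\epsilon s$, then (10) gives $P(t)\ge e^{-s+\epsilon s-r}>e^{-s}$ for large $s$. By (15) and a Riemann sum,
$$\sum_i{\rm Prob}(B_i)=\Big[\frac{\omega}{1+\theta}+O(\epsilon)\Big]\Xi .$$
Since $B_i$ is independent of $\ell_{i-1}$, we conclude that
$${\rm Prob}\{P(t)\le e^{-s}\}\le\exp\Big\{-\Big[\frac\omega{1+\theta}-O(\epsilon)\Big]\Xi\Big\}+C\,\Xi e^{-cs}.$$

*Lower bound on the probability.* Take $\delta$ and $K$ from Subsection 2.2, and put $y_1=\delta t/(2s)$. Let $\mathcal G$ be the event that the following three conditions hold.

1. $\tau_0\le y_1$.
2. There are no indices $1\le i<i'\le2s$ with $i'-i\le K$, $\tau_i>y_1$ and $\tau_{i'}>y_1$.
3. $\tau_i\le(1-\epsilon)t/[(1+6\epsilon)s-i\bar L]$ for $1\le i\le(1+5\epsilon)s/\bar L$.

This is an intersection of decreasing events in the independent variables $\tau_i$. Such events are positively correlated, by Harris's inequality [13]. Hence (15) gives
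$$-\ln{\rm Prob}(\mathcal G)\le CG(t/s)+Cs\,G(t/s)^2+\Big[\frac\omega{1+\theta}+O(\epsilon)\Big]\Xi ,$$
and the first two terms are $o(\Xi)$.

We discard the event that $\tau_i>y_1$ and $\ell_{i-1}<i\bar L-\epsilon s$ for some $1\le i\le2s$. By independence and (24), its probability is at most $C\Xi e^{-cs}$. We now show that $P(t)\le e^{-s}$ on the rest of $\mathcal G$.

For $1\le k\le1+1/\epsilon$, put $E_k=k\epsilon s/t\le2s/t$. Let $N_k$ be the first index with
$$\ell_{N_k}\ge(1+4\epsilon)s-tE_k .$$
Each cycle adds at least $1$ to $\ell$, so $N_k\le2s$ for large $s$. Suppose that $i\le N_k$ and $E_k\tau_i>\delta$. Then $\tau_i>y_1$, so $i\ge1$ by condition 1, and
$$i\bar L\le\ell_{i-1}+\epsilon s<(1+5\epsilon)s-tE_k .$$
Condition 3 now gives $E_k\tau_i\le1-\epsilon$. Condition 2 supplies the separation required in (12), and therefore
$$\rho[0,E_k]\le C\,e^{-(1+2\epsilon)s+tE_k}.$$
Using (9) for the remaining energies, we obtain for large $s$
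$$P(t)\le\sum_ke^{-tE_k+\epsilon s}\rho[0,E_k]+Ce^{-(1+\epsilon)s}\le Ce^{-(1+\epsilon)s}\le e^{-s}.$$

The two bounds on the probability have the form $e^{-A\Xi}\pm C\Xi e^{-cs}$, with $A=\omega/(1+\theta)+O(\epsilon)$. Relative to the first term, the second is $C\Xi e^{A\Xi-cs}$. This is $o(\min(1,\Xi))$, because $s\to\infty$ and $\Xi=o(s)$. Taking logarithms and letting $\epsilon\to0$ proves (23).

### 3.4 Values of order one

We next construct $\nu$, and prove that $\Lambda$ is continuous and that
$${\rm Prob}\{P(t)>p\}/G(t)\to\Lambda(p)\qquad\text{for each fixed }p>0 .\tag{25}$$
Here $y_0=0$. We denote by $\xi_a$ the point where $m=a$. Since $e^{-U}\le1+Fm$, we have $U\ge-\ln(1+Fa)$ on $[0,\xi_a]$.

#### 3.4.1 Positive mean force

Define $\nu$ through the tilted law of $M=m(\infty)$:
$$\int\varphi(w)\,\nu(dw)=\langle M^\theta\varphi(1/M)\rangle_\sim .\tag{26}$$
Then $\Lambda(p)=\langle M^\theta\ln_+^\theta(1/pM)\rangle_\sim$, which is continuous by bounded convergence.

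Fix a small $\epsilon$, and apply (17)–(19) with $X=\xi_a$ and $a=\epsilon^{-3}$. This choice is allowed. Indeed, the martingales of Subsection 3.1 give ${\rm Prob}\{X>x\}\le C_ae^{\chi(\theta/2)x}$ and $\langle Y(X)^\theta\rangle\le Ca^\theta$. Put
$$\zeta=Z_n/t,\qquad \hat P=e^{-1/\zeta}/m(n),$$
with $\hat P=0$ when $\zeta=0$. We claim that, for large $t$,
$$|P(t)-\hat P|\le C\epsilon\qquad\text{on the event }\Delta_n\le\epsilon^2t ,\tag{27}$$
where $C$ depends only on $F$.

For the upper bound, (18) gives $\mathcal T(X)\le t(\zeta+\epsilon)$. Apply (8) at the point $X$ with $E_1=(1-\epsilon)/[t(\zeta+\epsilon)]$, which gives $\rho[0,E_1]\le\epsilon$. Apply it again at the point $n$ with $E_2=t^{-1/2}$, which gives $\rho[0,E_2]\le[1+o(1)]/m(n)$. With (9),
$$P(t)\le\epsilon+\frac{e^{-(1-\epsilon)/(\zeta+\epsilon)}}{m(n)}+o(1).$$
For the lower bound, when $\zeta>\epsilon$, Eqs. (10) and (18) give
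$$P(t)\ge\frac{e^{-1/(\zeta-\epsilon)}}{(1+\epsilon)\,m(n)} .$$
The function $e^{-1/\zeta}$ is Lipschitz on $[0,\infty)$, and $1/m(n)\le C$. These two inequalities therefore imply (27).

The event excluded in (27) has probability at most $\eta_n\epsilon^{-2\theta}t^{-\theta}$. On the other hand, for $p>1/a$, Eq. (16) gives
$$t^\theta\,{\rm Prob}\{\hat P>p\}\to\Big\langle m(n)^\theta\ln_+^\theta\frac1{p\,m(n)}\Big\rangle_\sim ,$$
and the right-hand side tends to $\Lambda(p)$ as $n\to\infty$. Taking $t\to\infty$, then $n\to\infty$, then $\epsilon\to0$, we obtain (25).

#### 3.4.2 Zero mean force

Stop the martingale $U+\psi_J$ at $\xi_a$, or earlier if $U$ reaches a level $h$. Since $U$ is bounded below on $[0,\xi_a]$, monotone convergence shows that the limit
$$N_j(a)=\lim_{h\to\infty}h\,{\rm Prob}_j\{U\text{ reaches }h\text{ before }\xi_a\}=\psi_j-\langle\psi_{J(\xi_a)}+U(\xi_a)\rangle_j$$
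exists. It is non-negative, finite and non-decreasing in $a$. We set $N_j(a)=0$ for $a\le0$, and define $\nu$ by $\nu(p,\infty)=\Lambda(p)=\sum_j\pi_jN_j(1/p)$.

To prove continuity, let $a_x$ solve $a_x'=-1-f_ja_x$ with $a_0=a$. In the absence of a jump of $J$, one has $a_x=e^{U(x)}[a-m(x)]$. Conditioning on the first jump gives
$$N_j(a)=e^{k_{jj}x}N_j(a_x)+\int_0^xe^{k_{jj}x'}\sum_{i\ne j}k_{ji}N_i(a_{x'})\,dx'.\tag{28}$$
The discontinuities $d_j(a)=N_j(a+)-N_j(a-)$ satisfy the same identity, and they vanish outside a countable set.

If $1+f_ja\ne0$, then $a_x$ is strictly monotone in $x$, and the identity forces $d_j(a)=0$. If $1+f_ja=0$, the identity reads $(\mathsf Kd(a))_j=0$. Some state falls under the first alternative, so irreducibility and the maximum principle give $d(a)=0$. Thus the $N_j$ are continuous. Differentiating (28) at $x=0$ yields
$$(1+f_ja)\,N_j'(a)=(\mathsf KN(a))_j\qquad\text{wherever }1+f_ja\ne0 .\tag{29}$$

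For $1\le x\le\xi_a$ we have $ce^U\le Y\le ae^U$. Therefore
$$\ln b\cdot{\rm Prob}\{m(H_b)\le1/p\}\to\Lambda(p)\qquad(b\to\infty).$$
Take $b_1=t/\ln^5t$ and $b_2=t\ln t$. By (21), $\mathcal T(H_{b_1})\le t/\ln^3t$ outside an event of probability $O(\ln^{-2}t)$. Outside this event,
$$\frac{1-o(1)}{m(H_{b_2})}\le P(t)\le\frac{1+o(1)}{m(H_{b_1})}+o(1).$$
The left inequality comes from (10) and (22). The right one comes from (8) and (9), with $E=E_0=(\ln^2t)/t$. Since $\ln b_1\sim\ln b_2\sim\ln t$ and $\Lambda$ is continuous, (25) follows.

### 3.5 Matching of the two regimes

Let $p_k\to0$. By (25), we can choose $t_k$ so large that $\ln t_k\ge\ln(1/p_k)$ and
$$\big|\ln{\rm Prob}\{P(t_k)\le p_k\}/G(t_k)+\Lambda(p_k)\big|\le1/k .$$
Equation (23) applies along this sequence, and comparison of the two estimates proves (3).

We now locate the support of $\nu$. One always has $m(x)\ge\int_0^xe^{-|f_{\min}|x'}dx'$, so $\nu$ gives no weight to $w>|f_{\min}|$. Conversely, let $p<|f_{\min}|$. If $\mu>0$, a long initial stay in a state of force $f_{\min}$ gives $M<1/p$ with positive tilted measure, so $\Lambda(p)>0$. If $\mu=0$, take this state as $j$ in (28), with $a=1/p$. Then $a_x\to\infty$, and $N_j(a_x)>0$ for large $x$ by (3). Again $\Lambda(p)>0$.

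The functions of $p$ in (25) are monotone and their limit is continuous. The convergence is therefore uniform on compact subsets of $(0,p_0]$. Along any admissible sequence with $p\to0$, Eq. (2) follows from (23) and (3). Every admissible sequence has a subsequence along which $p$ converges in $[0,p_0]$. This completes the proof of Eq. (2), our main result.

The condition $s_t=o(t)$ cannot be replaced by $s_t=O(t)$, because (10) gives $P(t)\ge ce^{-Ct}$ in every sample.

## 4 Discussion

### 4.1 Typical samples and moments

The typical values are those for which the right-hand side of (2) is of order one. For each $x>0$, we get
$$\begin{aligned}{\rm Prob}\{-\ln P(t)>x\,t^{\theta/(1+\theta)}\}&\to\exp\Big(-\frac{\omega\,x^{1+\theta}}{1+\theta}\Big),&&\mu>0,\\ {\rm Prob}\{-\ln P(t)>x\ln t\}&\to e^{-x},&&\mu=0 .\end{aligned}\tag{30}$$
The first law has the exponent found for lattice walks in [8], and shows that its prefactor is not self-averaging. The second is the half-line counterpart of the law in [7].

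These results cannot be read off from the Laplace transform at $z=1/t$. For the dichotomic force, the law in [4] implies $zP(0,0;z)\ge cz$ in every sample for small $z$. Yet at $\mu=0$, we find $P(t)<1/t$ with limiting probability $1/e$.

The moments come from the opposite end of the distribution. For $k>0$, write
$$\langle P(t)^k\rangle=\int_0^Ckp^{k-1}\,{\rm Prob}\{P(t)>p\}\,dp .$$
The range $p<e^{-\sqrt t}$ is negligible. Elsewhere, (2) gives ${\rm Prob}\{P(t)>p\}\le CG(t)\Lambda(\min(p,p_0))$. By (3), (25) and dominated convergence,
$$\langle P(t)^k\rangle\sim G(t)\,\frac{\Gamma(1+\theta)}{k^\theta}\int w^k\,\nu(dw),\qquad k>0 .\tag{31}$$
All positive moments thus decay at the same rate, for every $\theta$. The reason is visible in (27). They are produced by a single trap near the origin, and $\nu$ describes the spectral weight of this trap.

At $\mu=0$, the amplitude of the first moment is simple for any force. Summing (29) with the weights $\pi_j$ gives
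$$\int_{w>1/a}w\,\nu(dw)=-\sum_j\pi_jf_jN_j(a).$$
Choose a row vector $\lambda$ with $(\lambda\mathsf K)_j=\pi_jf_j$. By (29), the right-hand side equals $-\sum_j\lambda_j(1+f_ja)N_j'(a)$. We average this over $\ln a\in[0,A]$ and let $A\to\infty$, using $N_j(a)\sim\ln a$. The result is $\int w\,d\nu=-\sum_j\lambda_jf_j=-\sum_j\pi_jf_j\psi_j$, that is,
$$\langle P(t)\rangle\sim\frac\sigma{\ln t},\qquad\sigma=\int_0^\infty\langle\phi(0)\phi(x)\rangle\,dx .\tag{32}$$

### 4.2 Dichotomic force

Let the force take the values $f_-<0<f_+$, on exponential segments of mean lengths $1/n_\pm$. Put
$$\alpha=\frac{n_-}{|f_-|},\qquad\beta=\frac{n_+}{f_+},\qquad n=n_-+n_+,\qquad d=\frac1{f_+}+\frac1{|f_-|}.$$
Then $\theta=\alpha-\beta$ and $\pi_\pm=n_\mp/n$. We shall show that, on $0<w<|f_-|$,
$$\nu(dw)=\omega\,\frac{\Psi'(w)}{\Psi'(0)}\,\frac{dw}{w},\qquad \Psi(w)=\Big(1-\frac w{|f_-|}\Big)^{\beta}\Big(1+\frac w{f_+}\Big)^{-\alpha}.\tag{33}$$
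With $\mathcal B$ the Euler beta function, the constant is
$$\omega=\frac{\alpha\,d^{2\theta}}{\beta\,\theta\,\mathcal B(\beta,\theta)^2}\quad(\mu>0),\qquad\omega=1\quad(\mu=0).\tag{34}$$
Note that $\Psi'(0)=-n/(f_+|f_-|)$.

#### 4.2.1 Positive mean force ($\mu>0$)

Let $R_\pm$ denote $R_0$ for the two initial states. Conditioning on the first segment gives the equalities in law
$$R_+-\frac1{f_+}=b_\beta\Big(R_--\frac1{f_+}\Big),\qquad R_-+\frac1{|f_-|}=\frac1{b_\alpha}\Big(R_++\frac1{|f_-|}\Big).$$
Here $b_a$ is an independent factor with density $ax^{a-1}$ on $(0,1)$. The solution is unique, since $\langle\ln(b_\beta/b_\alpha)\rangle<0$.

Let $X_a$ have density $x^{a-1}(1+x)^{-a-\theta}/\mathcal B(a,\theta)$ on $(0,\infty)$. The standard beta identities $X_\beta=b_\beta X_{\beta+1}$ and $1+X_{\beta+1}=(1+X_\beta)/b_\alpha$ hold in law (see [14] for this method). They give
$$R_+=\frac1{f_+}+dX_\beta,\qquad R_-=\frac1{f_+}+dX_{\beta+1},$$
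and hence
$$C_+=\frac{d^\theta}{\theta\,\mathcal B(\beta,\theta)},\qquad C_-=\frac\alpha\beta\,C_+ .$$

The tilted rates are $|f_-|\beta$ out of the state $-$, and $f_+\alpha$ out of the state $+$. So $M$ solves the same problem as $R_0$, with the roles of the two states exchanged. Thus $M=1/|f_-|+xd$, where $x$ is distributed as $X_\beta$ in the initial state $-$, and as $X_{\beta+1}$ in the initial state $+$. With the initial weights $\pi_\pm C_\pm$, the tilted density of $x$ is
$$\frac{\alpha\,C_+}{n\beta\,\mathcal B(\beta,\theta)}\;x^{\beta-1}(1+x)^{-\alpha-1}(n_++nx).$$
By (26), multiplying this density by $M^{\theta-1}$ gives the measure $w\,\nu(dw)$, with $w=1/M$. The product is an exact derivative:
$$M^{\theta-1}x^{\beta-1}(1+x)^{-\alpha-1}(n_++nx)=f_+|f_-|\,\partial_x\big[M^\theta x^\beta(1+x)^{-\alpha}\big].$$
The bracket equals $d^\theta\Psi(1/M)$. This proves (33) with the constant (34). It is the same constant as in (3), since $\nu(dw)\sim\omega\,dw/w$ at small $w$.

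#### 4.2.2 Zero mean force ($\mu=0$)

Now $\alpha=\beta$. Put $\Delta N=N_--N_+$. For $a>1/|f_-|$, the system (29) reads
$$(1+f_+a)N_+'=n_+\Delta N,\qquad(|f_-|a-1)N_-'=n_-\Delta N .$$
Subtracting the two derivatives and integrating shows that $\Delta N$ is proportional to $\Psi(1/a)$. The same equations give
$$\frac{\pi_+N_+'+\pi_-N_-'}{a}=\frac{n_+n_-}{n\beta}\,(\Delta N)' .$$
Hence $w\,\nu(dw)$ is proportional to $-\Psi'(w)\,dw$. Equation (3) fixes the factor, and (33) holds with $\omega=1$.

#### 4.2.3 Moments

Insert (33) in (31). For $k>1$, integrate by parts and use Euler's integral for the Gauss hypergeometric function. The resulting identity extends to all $k>0$ by analyticity. We obtain
$$\langle P(t)^k\rangle\sim G(t)\,\frac{\omega f_+|f_-|^k}{n}\,\frac{\Gamma(1+\theta)\,\Gamma(k)\,\Gamma(1+\beta)}{k^\theta\,\Gamma(k+\beta)}\;{}_2F_1\Big(\alpha,k-1;k+\beta;-\frac{|f_-|}{f_+}\Big).\tag{35}$$
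For $k=1$ and $\theta>0$, this becomes
$$\langle P(t)\rangle\sim\frac{n_-f_+^2}{n_+n}\,\frac{\Gamma^2(\alpha)}{\Gamma^2(\beta)\,\Gamma(\theta)}\,\frac{d^{2\theta}}{t^\theta}.$$
For $k=1$ and $\theta=0$, it becomes $f_+|f_-|/(n\ln t)$. These are the two amplitudes derived in [4], by a different method, for $\theta<1$. The agreement is an independent check of (33) and (34).

## 5 Conclusion

We have obtained the long-time distribution of the return probability in a half-line with any finite-state Markovian force having traps and a non-negative mean. The method does not use an exact solution of the Riccati equation. It rests on the deterministic equation (11), which allows the traps to be treated one at a time, and on the regeneration of the process $(Y,J)$. Different states may carry the same force, so segment lengths with non-exponential, phase-type distributions are included.

For the dichotomic force, the whole distribution is encoded in the elementary function $\Psi$. The logarithmic and algebraic decays of the average found in [4] are the cases $k=1$, $\theta<1$ of Eq. (35).

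Our estimates are for fixed parameters of the force. We have not treated the crossover $\mu\to0$, the white-noise limits, forces without traps, or the approach to equilibrium for $\mu<0$.

## Appendix

*Proof of (14).* Consider the two pairs
$$q=\min(1,y^{-1/2}),\quad\Phi=2-y^{-1/2}h_{-1/2}\qquad(\mu\ge0),$$
$$q=1,\quad\Phi=y^{\theta/2}h_{\theta/2}\qquad(\mu>0).$$
Since $\chi(-1/2)>0$, and $\chi(\theta/2)<0$ when $\mu>0$, Eq. (13) provides $y_2\ge1$ such that
$$\Phi\ge1,\qquad\mathcal A\Phi\le-cq\Phi\qquad\text{for }y\ge y_2 .$$
Thus $\Phi\exp(c\int q)$ is a positive supermartingale until $Y$ falls to $y_2$. The integral $\int q$ up to that point has an exponential moment bounded by the initial value of $\Phi$. For the first pair this bound is $2$.

The point in question is finite. Otherwise $\int_0^\infty q\ge\int_0^\infty dx/Y=\infty$, because $m(\infty)=\infty$ almost surely when $\mu\ge0$.

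From any state with $Y\le y_2$, the following trial succeeds within a fixed length, with probability bounded below.

1. The chain goes to $j_*$ and stays there until $\ell$ has grown by $1$.
2. It goes to a state of negative force, where $Y'\ge1$, and stays until $Y\ge2e^Fy_*$.
3. It returns to $j_*$ within unit length, and stays until $Y$ falls through $y_*$.

Success implies that $T$ has occurred. After a failure, $Y$ is still bounded by a constant, and we wait for it to fall to $y_2$ again. The number of rounds has a geometric tail. After the first descent, each round adds to $\int q$ an amount with a uniformly bounded conditional exponential moment. The Cauchy–Schwarz inequality then gives (14), with a smaller $c$.

*Proof of (16).* We use the following theorem of Kesten and Goldie [15,16]; a version for Markov switching is given in [17]. Let $A,B>0$ have finite moments of some order larger than $\theta>0$. Suppose that $\langle A^\theta\rangle=1$ and that $\ln A$ is non-lattice. If $R$ is independent of $(A,B)$ and has the same law as $B+AR$, then $y^\theta\,{\rm Prob}\{R>y\}$ has a finite positive limit.

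Start from $j$, and let $x^\circ$ be the first return to $j$ after leaving it. Take $A=e^{U(x^\circ)}$ and $B=\int_0^{x^\circ}e^U$. Deleting the jumps into $j$ strictly lowers the leading eigenvalue of the irreducible matrix $\mathsf K-\theta\,{\rm diag}(f)$, which was zero. By continuity, for some $a>\theta$,
$$\langle e^{aU(x)};x^\circ>x\rangle_j\le Ce^{-cx}.$$
Since the force is bounded,
$$A^a+B^a\le C\sum_{k\ge0}(k+1)^{2a}e^{aU(k)}1_{\{x^\circ>k\}},$$
and this sum has a finite mean. The same bound justifies stopping the martingale $e^{\theta U}h_\theta(J)$ at $x^\circ$, which gives $\langle A^\theta\rangle=1$. Finally, $U(x^\circ)$ has an absolutely continuous component. The theorem therefore applies to $R_0$.
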